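\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teor]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf The Hochschild cohomology ring of preprojective algebras of type $\mathbb{L}_n$ by means of twisted coefficients}

\vspace{0.8cm}
\textbf{ABSTRACT}
\end{center}

We give a short proof of Andreu Juan's presentation of the Hochschild cohomology ring of the preprojective algebra of type $\mathbb{L}_n$, over any field of characteristic other than 2. Once the coefficients are enlarged to a skew group algebra, the periodicity class has a square root. Factoring it out reduces the ring structure to cup products of total degree at most three, which are evaluated directly.

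\vspace{0.4cm}
\noindent Classification Code: 16E40, 16G20.

\section{Introduction}

Let $K$ be a field, let $n\geq 1$ and let $Q$ be the quiver
$$\epsilon\circlearrowright 1
\underset{\bar a_1}{\overset{a_1}{\rightleftarrows}} 2
\underset{\bar a_2}{\overset{a_2}{\rightleftarrows}} \cdots
\underset{\bar a_{n-1}}{\overset{a_{n-1}}{\rightleftarrows}} n .$$
We write $i(a)$ and $t(a)$ for the source and target of an arrow $a\in Q_1$, compose paths from left to right, and put $\bar\epsilon=\epsilon$ and $\bar{\bar a}_i=a_i$. The \emph{preprojective algebra of type $\mathbb{L}_n$} is the quotient $\Lambda=P(\mathbb{L}_n)$ of $KQ$ by the relations $\sum_{i(a)=j}a\bar a=0$, for $j=1,\dots,n$.

The Hochschild cohomology rings of preprojective algebras of Dynkin type were found by Erdmann and Snashall \cite{ES} in type $\mathbb{A}$ and, in characteristic zero, by Eu \cite{Eu1} in types $\mathbb{D}$ and $\mathbb{E}$. In type $\mathbb{L}_n$, periodicity is due to Bia{\l}kowski, Erdmann and Skowro\'nski \cite{BES}. The ring was computed by Eu \cite{Eu} in characteristic zero and by Andreu Juan \cite{A} in every characteristic other than 2. Our purpose is to give a simpler proof of the two main theorems of \cite{A}, which read as follows. The field need not be algebraically closed.

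\begin{teor}\label{main1}
If $2\neq0$ and $2n+1\neq0$ in $K$, then $HH^*(\Lambda)$ has the following presentation as a graded commutative algebra.
\begin{enumerate}[a)]
\item \underline{Generators}: $x_0,\dots,x_n$ of degree $0$, $y$ of degree $1$, $z_1,\dots,z_n$ of degree $2$, $\gamma$ of degree $4$ and $h$ of degree $6$.
\item \underline{Relations}:
\begin{enumerate}[i)]
\item $x_iu=0$ for $1\leq i\leq n$ and every generator $u$;
\item $x_0^n=y^2=x_0z_j=0$ for $1\leq j\leq n$;
\item $z_jz_k=(-1)^{k-j+1}(2j-1)(n-k+1)x_0^{n-1}\gamma$ for $1\leq j\leq k\leq n$;
\item $z_j\gamma=(-1)^j(n-j+1)x_0^{n-1}h$ for $1\leq j\leq n$;
\item $\gamma^2=z_1h$.
\end{enumerate}
\end{enumerate}
\end{teor}

\begin{teor}\label{main2}
If $2n+1=0$ in $K$, then $HH^*(\Lambda)$ has the following presentation as a graded commutative algebra.
\begin{enumerate}[a)]
\item \underline{Generators}: those of Theorem \ref{main1}, and $t_1,\dots,t_{n-1}$ of degree $3$.
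\item \underline{Relations}: i)--v) above, with i) applied to the new generators too, and the following ones, where $1\leq i,j\leq n-1$ and $1\leq k\leq n$:
\begin{enumerate}
\item[ii$'$)] $x_0t_j=yt_j=t_it_j=0$;
\item[vi)] $yz_k=(-1)^{k-1}(2k-1)yz_1$;
\item[vii)] $z_kt_j=\delta_{jk}x_0^{n-1}y\gamma$;
\item[viii)] $t_j\gamma=\delta_{1j}x_0^{n-1}yh$.
\end{enumerate}
\end{enumerate}
\end{teor}

In \cite{A}, relation viii) is also listed for a class $t_n$ which is not among the generators. We prove it for that class as well.

The idea is to adjoin to the coefficients an involution $g$ which anticommutes with the arrows. The ring $HH^*(\Lambda,\Lambda\oplus\Lambda g)$ contains $HH^*(\Lambda)$, and in it the generators of degree greater than two factor as
$$t_j=w_j\theta,\qquad \gamma=\partial\theta,\qquad h=\theta^2 .$$
Here $w_j$ has degree zero, $\partial$ is the twisted derivative with respect to the loop, and $\theta$ has degree three. For instance, $\gamma^2=z_1h$ follows from $\partial^2=z_1$, which just says that $\epsilon^2$ occurs with coefficient one in the relation at the vertex $1$.

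\begin{rem}
The earlier proofs known to us are those of \cite{A} and \cite{Eu}. Both use the duality theorems of Eu and Schedler \cite{ESch}. To find the cohomology spaces, \cite{Eu} adds Connes' exact sequence, and \cite{A} computes matrices of differentials one path length at a time. To find products, both lift individual cocycles along the minimal resolution; in \cite{A} the lifts run through as many as four steps. None of these steps is needed below. Apart from basic homological algebra we quote two general facts, namely Gerstenhaber's commutation rule and the first three terms of the bimodule resolution of a quadratic algebra. Everything specific to $P(\mathbb{L}_n)$ is proved here.

Our tools have precedents. Erdmann and Holm \cite{EH} computed the Hochschild cohomology of self-injective Nakayama algebras through twisted bimodules. Muro \cite{M} used cohomology with coefficients in a skew Laurent algebra, and its periodicity classes of degree three, to study enhancements of triangulated categories. Evaluating cup products on the quadratic relations is the starting point of the Koszul calculus of \cite{BLS} and \cite{BT}. What we borrow from \cite{A}, \cite{BES} and \cite{Eu} is indicated in remarks along the way.
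\end{rem}

Section 2 introduces the enlarged cohomology ring. In Section 3 we find a multiplicative basis of $\Lambda$, the third syzygy, and a four-term complex computing cohomology in low degrees. Section 4 gives the dimensions of the cohomology spaces. In Section 5 we compute the products and prove both theorems.

\section{Preliminaries}

From now on $2\neq 0$ in $K$. We denote by $e_i$ the idempotent at the vertex $i$, by $S$ the span of the $e_i$, by $J$ the ideal of $\Lambda$ generated by the arrows, and by $|\lambda|$ the path length of a homogeneous element $\lambda$. \emph{Unadorned tensor products are over $S$.} For a bimodule $M$ we put $M^S=\bigoplus_ie_iMe_i$.

\subsection{The cup product}

As $S$ is a product of copies of $K$, the bar complex
$$\mathbb{B}_m=\Lambda^{\otimes(m+2)},\qquad
d(\lambda_0\otimes\dots\otimes\lambda_{m+1})=\sum_{i=0}^m(-1)^i\lambda_0\otimes\dots\otimes\lambda_i\lambda_{i+1}\otimes\dots\otimes\lambda_{m+1}$$
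is a projective bimodule resolution of $\Lambda$. It therefore computes $HH^*(\Lambda,M)=\Ext^*_{\Lambda^e}(\Lambda,M)$. For a cochain $f:\mathbb{B}_m\to M$ we abbreviate $f(1\otimes\lambda_1\otimes\dots\otimes\lambda_m\otimes1)$ to $f(\lambda_1,\dots,\lambda_m)$. The $1$-cocycles are the derivations vanishing on $S$. We use the same letter for a cocycle and its class.

If $\Gamma$ is an algebra containing $\Lambda$, the cup product
$$(ff')(\lambda_1,\dots,\lambda_{p+q})=f(\lambda_1,\dots,\lambda_p)\,f'(\lambda_{p+1},\dots,\lambda_{p+q})$$
makes $HH^*(\Lambda,\Gamma)$ an associative algebra. For $\Gamma=\Lambda$ it is the Yoneda product. The same formula lets $HH^*(\Lambda)$ act on both sides of $HH^*(\Lambda,M)$, for any bimodule $M$, and Gerstenhaber's rule (\cite{G}; see also \cite[Theorem 1.1]{SS}) states that
\begin{equation}\label{comm}
uv=(-1)^{pq}vu\qquad\text{for all }u\in HH^p(\Lambda),\ v\in HH^q(\Lambda,M).
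\end{equation}

\subsection{Twisted coefficients}

Let $\tau$ be the automorphism of $\Lambda$ given by $\tau(\lambda)=(-1)^{|\lambda|}\lambda$. We take for $\Gamma$ the skew group algebra
$$\Gamma=\Lambda\oplus\Lambda g,\qquad g^2=1,\qquad g\lambda=\tau(\lambda)g,$$
and put $H_r^m=HH^m(\Lambda,\Lambda g^r)$ for $r\in\mathbb{Z}/2$. The algebra $H^*=HH^*(\Lambda,\Gamma)=H_0^*\oplus H_1^*$ is graded by $m$ and $r$, and $H_0^*=HH^*(\Lambda)$.

\begin{lema}\label{shift}
Let $\theta\in H_1^3$ be the class of an exact sequence of bimodules
$$0\to\Lambda g\to P_2\to P_1\to P_0\to\Lambda\to0$$
with all $P_i$ projective. Then the map $H_r^m\to H_{r+1}^{m+3}$, $f\mapsto f\theta$, is bijective for $m\geq1$.
\end{lema}

\begin{proof}
This is dimension shifting. The functor $-\otimes_\Lambda\Lambda g$ is a self-equivalence of the category of bimodules. So $\mathbb{B}\otimes_\Lambda\Lambda g$ is a projective resolution of $\Lambda g$, and $f\mapsto f\otimes_\Lambda1$ identifies $H_r^m$ with $\Ext^m_{\Lambda^e}(\Lambda g,\Lambda g^{r+1})$. Since $\theta$ is a cocycle, the maps $\mathbb{B}_{m+3}\to\mathbb{B}_m\otimes_\Lambda\Lambda g$ given by
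$$\lambda_0\otimes\dots\otimes\lambda_{m+4}\mapsto\lambda_0\otimes\dots\otimes\lambda_m\otimes\theta(\lambda_{m+1},\lambda_{m+2},\lambda_{m+3})\lambda_{m+4}$$
form a chain map lifting $\theta$. Composing it with $f\otimes_\Lambda1$ gives $f\theta$, which is thus the Yoneda product of $f\otimes_\Lambda 1$ with the given sequence. Up to sign, that product is the composite of three connecting maps, and these are bijective for $m\geq1$ because the $P_i$ are projective.
\end{proof}

\section{The algebra $\Lambda=P(\mathbb{L}_n)$}

\subsection{A multiplicative basis}

For $1\leq i\leq j\leq n$ put
$$D_{ij}=D_{ji}=\{\,j-i+2s,\ \ j+i-1+2s\ :\ 0\leq s\leq n-j\,\}.$$
This set has $n+1-j$ elements of each parity. Its least element is $j-i$, and it is stable under $\ell\mapsto2n-1-\ell$.

\begin{prop}\label{basis}
The algebra $\Lambda$ has a basis $B=\{b_{ij}^\ell:1\leq i,j\leq n,\ \ell\in D_{ij}\}$, with $b_{ij}^\ell\in e_i\Lambda e_j$ of length $\ell$, such that
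$$b_{ij}^\ell\, b_{jk}^{\ell'}=b_{ik}^{\ell+\ell'},$$
where the right side means zero if $\ell+\ell'\notin D_{ik}$. Moreover $e_i=b_{ii}^0$, $\epsilon=b_{11}^1$, $a_i=b_{i,i+1}^1$ and $\bar a_i=(-1)^ib_{i+1,i}^1$.
\end{prop}

\begin{proof}
Prolong $Q$ indefinitely to the right and impose the preprojective relation at every vertex. Then $\Lambda$ is the quotient of the resulting algebra $\Lambda_\infty$ by the ideal generated by the vertices greater than $n$.

Use $a_i'=(-1)^i\bar a_i$ as an arrow in place of $\bar a_i$, and put $a_i''=a_i$ and $\epsilon'=\epsilon$. The relation at $i$ now says that the two arrows $\alpha$ leaving $i$ give the same element $q_i=\alpha\alpha'$. For an arrow $\alpha:i\to j$ we get $q_i\alpha=\alpha\alpha'\alpha=\alpha q_j$. Hence every path starting at $i$ equals $q_i^sp$ for some $s\geq0$ and some path $p$ with no subpath $\alpha\alpha'$. There are two such $p$ from $i$ to $j$: the direct one, of length $|i-j|$, and the one through the loop, of length $i+j-1$. These lengths have opposite parity, so parallel paths of equal length are equal in $\Lambda_\infty$. Conversely, the ideal of relations is spanned by differences of such paths. Thus $\Lambda_\infty$ has a basis with one element $b_{ij}^\ell$ for each $\ell\in\{|i-j|,\,i+j-1\}+2\mathbb{N}$, where $0\in\mathbb N$, and these elements multiply by adding lengths.

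Passing to $\Lambda$ deletes exactly the basis elements represented by a path that meets a vertex greater than $n$. For $i\leq j\leq n$, the lengths of such paths between $i$ and $j$ form the set
$$\{n+1-i,\,n+i\}+\{n+1-j,\,n+j\}+2\mathbb{N}=\{j-i,\,j+i-1\}+2(n+1-j)+2\mathbb{N}.$$
The lengths that remain are those in $D_{ij}$.
\end{proof}

The greatest length in $\Lambda$ is $2n-1$. The component of that length, which we call $W$, has the basis $\omega_i=b_{ii}^{2n-1}$ ($1\leq i\leq n$), and $JW=WJ=0$. The element
$$x_0=\sum_{i<n}b_{ii}^2=\sum_{i<n}(-1)^ia_i\bar a_i$$
is central, since multiplication by it on either side takes $b_{ij}^\ell$ to $b_{ij}^{\ell+2}$. We have $x_0^{n-1}=b_{11}^{2n-2}$ and $x_0^n=0$.

Let $\tr:\Lambda\to K$ be the linear form equal to $1$ on each $\omega_i$ and to $0$ on the rest of $B$. For $b=b_{ij}^\ell$ put $b^*=b_{ji}^{2n-1-\ell}\in B$, so that $bb^*=\omega_i$ and $b^{**}=b$.

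\begin{cor}\label{trace}
The form $(\lambda,\mu)\mapsto\tr(\lambda\mu)$ is symmetric and pairs $e_i\Lambda e_j$ perfectly with $e_j\Lambda e_i$. For every $\lambda\in\Lambda$,
\begin{equation}\label{casimir}
\sum_{b\in B}b\lambda\otimes_Kb^*=\sum_{b\in B}b\otimes_K\lambda b^*,\qquad
\sum_{b\in B}\lambda b\otimes_Kb^*=\sum_{b\in B}b\otimes_Kb^*\lambda .
\end{equation}
\end{cor}

\begin{proof}
For $b,c\in B$, the scalar $\tr(bc)$ is $1$ if $c=b^*$ and $0$ otherwise. This gives the first assertion. The coefficient of $c\otimes_Kb^*$ is $\tr(b\lambda c^*)$ on both sides of the first identity, and $\tr(\lambda bc^*)=\tr(bc^*\lambda)$ on both sides of the second.
\end{proof}

\subsection{The third syzygy of $\Lambda$}

Let $V$ be the span of the arrows and let $\rho=\sum_{a\in Q_1}a\otimes\bar a$. The space $R=S\rho\subseteq V\otimes V$ has as a basis the $n$ defining relations $e_i\rho=\rho e_i$. The projective bimodules
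$$P_0=\Lambda\otimes\Lambda,\qquad P_1=\Lambda\otimes V\otimes\Lambda,\qquad P_2=\Lambda\otimes R\otimes\Lambda$$
form a subcomplex of $\mathbb{B}$, and $P_2\to P_1\to P_0\to\Lambda\to0$ is exact. This holds for any quiver algebra with a space $R$ of quadratic relations (see \cite[Section 2.2]{BT}). Put
$$\xi=\sum_{b\in B}\tau(b)\otimes\rho\otimes b^*\in P_2 .$$

\begin{prop}\label{syzygy}
The rule $\lambda g\mapsto\lambda\xi$ defines an isomorphism of bimodules from $\Lambda g$ onto $\Ker(P_2\to P_1)$.
\end{prop}

\begin{proof}
Apply $\tau$ to the left factors in (\ref{casimir}). The second identity gives $\xi\lambda=\tau(\lambda)\xi$, so the rule is a morphism of bimodules. The first gives $\sum_b\tau(b)a\otimes\bar a\otimes b^*=-\sum_b\tau(b)\otimes\bar a\otimes ab^*$ for each arrow $a$. Summing over $a$, we obtain
$$d\xi=\sum_{a,b}\bigl(\tau(b)a\otimes\bar a\otimes b^*+\tau(b)\otimes a\otimes\bar ab^*\bigr)=0 .$$
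The morphism is injective, because the part of $\lambda\xi$ with last factor in $W$ is $\sum_j\lambda e_j\otimes\rho\otimes\omega_j$.

It remains to compare dimensions. Both $\Lambda e_j$ and $e_j\Lambda$ have dimension
$$m_j=\sum_{i=1}^n2\bigl(n+1-\max(i,j)\bigr)=n(n+1)-j(j-1).$$
If the last expression is also used for $j=0$ and $j=n+1$, then $m_0=m_1$, $m_{n+1}=0$ and $2m_j-m_{j-1}-m_{j+1}=2$. So the kernel has dimension
$$\dim P_2-\dim P_1+\dim P_0-\dim\Lambda=\sum_{j=1}^nm_j(2m_j-m_{j-1}-m_{j+1}-1)=\dim\Lambda .\qedhere$$
\end{proof}

From now on, $\theta\in H_1^3$ is the class of the resulting exact sequence, to which Lemma \ref{shift} applies.

\begin{rem}
Up to signs, $B$ is the basis of \cite[Proposition 3.1]{A}. Rescaling the arrows at the outset makes the symmetry of the form evident, so that no criterion for dualizable bases is needed. Proposition \ref{syzygy} and the element $\xi$ come from \cite[Proposition 2.3]{BES}; see also \cite[Section 7.1]{Eu}.
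\end{rem}

\subsection{A cochain complex for the low degrees}

For $r\in\mathbb{Z}/2$ put
$$Z_r=\{c\in\Lambda^S:\ ac=(-1)^rca\text{ for all }a\in Q_1\}.$$
Thus $Z_0$ is the center of $\Lambda$. For a cocycle $f$ of the bar complex, of degree $2$ or $3$ respectively, put
$$\langle f\rangle=\sum_{a\in Q_1}f(a,\bar a),\qquad\qquad
\langle f\rangle=\sum_{b\in B}\sum_{a\in Q_1}f(\tau(b),a,\bar a)\,b^* .$$

\begin{prop}\label{complex}
The spaces $H_r^0,\dots,H_r^3$ are the cohomology spaces of the complex
$$0\to\Lambda^Sg^r\xrightarrow{d_r^0}\bigoplus_{a\in Q_1}e_{i(a)}\Lambda e_{t(a)}g^r\xrightarrow{d_r^1}\Lambda^Sg^r\xrightarrow{d_r^2}Z_{r+1}g^r\to0,$$
whose differentials, with products taken in $\Gamma$, are
$$d_r^0(v)=(av-va)_a,\qquad d_r^1\bigl((v_a)_a\bigr)=\sum_a(\bar av_a+v_a\bar a),\qquad d_r^2(v)=\sum_{b\in B}\tau(b)vb^* .$$
A cocycle $f$ of the bar complex corresponds to $(f(a))_a$ in degree $1$, and to $\langle f\rangle$ in degrees $2$ and $3$. The class $\theta$ corresponds to $g\in Z_0g$.
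\end{prop}

\begin{proof}
Apply $\Hom_{\Lambda^e}(-,\Lambda g^r)$ to $\Lambda g\to P_2\to P_1\to P_0$. Identify a morphism on $P_0$, $P_1$, $P_2$ or $\Lambda g$ with its values on $1\otimes1$, on the $1\otimes a\otimes1$, on $1\otimes\rho\otimes1$ or on $g$, respectively. This gives the complex. The class $\theta$ is that of the identity of $\Lambda g$.

In degrees at most $2$, the comparison with $\mathbb{B}$ is restriction to the subcomplex $P$. A $3$-cocycle $f$ factors through $d:\mathbb{B}_3\to d\mathbb{B}_3$, and the comparison restricts the induced map from $d\mathbb{B}_3$ to $\Lambda\xi$. Since $d(1\otimes\xi)=\xi-1\otimes d\xi=\xi$, its value on $\xi$ is $f(1\otimes\xi)=\langle f\rangle$.
\end{proof}

The map $f\mapsto\langle f\rangle$ commutes with multiplication by elements of $H^0$ on either side. If $f,f'$ are $1$-cocycles and $f''$ is a $2$-cocycle, the definition of the cup product gives
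\begin{equation}\label{cup}
\langle ff'\rangle=\sum_{a\in Q_1}f(a)f'(\bar a),\qquad\qquad
\langle ff''\rangle=\sum_{b\in B}f(\tau(b))\,\langle f''\rangle\, b^* .
\end{equation}
No other formulas for products will be required.

\section{The Hochschild cohomology spaces}

\begin{lema}\label{center}
We have $Z_1=W$, and $\{1,x_0,\dots,x_0^{n-1},\omega_1,\dots,\omega_n\}$ is a basis of $Z_0$.
\end{lema}

\begin{proof}
Both spaces are graded by length and contain $W$, and $x_0\in Z_0$. Fix $\ell<2n-1$, and let $1,\dots,s$ be the vertices $i$ with $\ell\in D_{ii}$. Take $c=\sum_{i=1}^s\mu_ib_{ii}^\ell\in Z_r$ and put $\mu_{s+1}=0$. The equation $a_ic=(-1)^rca_i$ gives $\mu_{i+1}=(-1)^r\mu_i$ whenever $\ell+1$ lies in
$$D_{i,i+1}=\{1,3,\dots,2(n-i)-1\}\cup\{2i,2i+2,\dots,2n-2\}.$$
If $\ell$ is odd, then $s=(\ell+1)/2<n$ and this applies to all $i\leq s$, so $c=0$. If $\ell$ is even, then $s=n-\ell/2$ and it applies to all $i<s$. For $r=0$ we get $c=\mu_1x_0^{\ell/2}$. For $r=1$ we also have $0=\epsilon c+c\epsilon=2\mu_1b_{11}^{\ell+1}$, so $c=0$.
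\end{proof}

Below, orthogonal complements are taken in $\Lambda^S$ for the form of Corollary \ref{trace}. Note that $W^\perp=J^S$.

\begin{teor}\label{dimension}
We have $\dim H_r^m=n$ for all $m\geq1$ and both values of $r$. In terms of Proposition \ref{complex},
$$H_r^0=Z_rg^r,\quad H_0^2=\Lambda^S/J^S,\quad H_0^3=W,\quad H_1^2=J^Sg/Z_0^\perp g,\quad H_1^3=Z_0g/Wg .$$
The elements $\omega_1g,\dots,\omega_ng$ all have the same nonzero class in $H_1^2$.
\end{teor}

\begin{proof}
By definition $\Ker d_r^0=Z_rg^r$. For $c\in\Lambda^S$ and $c_a\in e_{i(a)}\Lambda e_{t(a)}$ we have
$$\tr\bigl(c\,(\bar ac_a+(-1)^rc_a\bar a)\bigr)=\tr\bigl((c\bar a+(-1)^r\bar ac)\,c_a\bigr),$$
and this vanishes for all $a$ and $c_a$ exactly when $c\in Z_{r+1}$. Therefore $\Img d_r^1=Z_{r+1}^\perp g^r$. By Proposition \ref{basis}, the first two terms of the complex have dimensions $n^2+n$ and $2n+4\sum_{i<n}(n-i)=2n^2$. Since $\dim Z_0+\dim Z_1=3n$, we get
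$$\dim H_r^1=2n^2-(n^2+n-\dim Z_r)-(n^2+n-\dim Z_{r+1})=n .$$

The map $d_r^2$ vanishes on $J^Sg^r$, because $|b|+|b^*|=2n-1$. On the idempotents,
$$d_0^2(e_k)=\sum_j\sum_{\ell\in D_{jk}}(-1)^\ell\omega_j=0,\qquad\qquad d_1^2(e_kg)=-\sum_j|D_{jk}|\,\omega_jg .$$
The matrix $|D_{jk}|=2(n+1-\max(j,k))$ is invertible: subtracting from each row the next one leaves a triangular matrix with diagonal entries $2$. Hence $d_0^2=0$, while $d_1^2$ has kernel $J^Sg$ and image $Wg$. This gives the stated spaces in degrees $2$ and $3$, each of dimension $n$ by Lemma \ref{center}. Lemma \ref{shift} gives the dimensions in higher degrees.

Finally, for $c\in Z_0$ the scalar $\tr(\omega_jc)$ is the coefficient of $1$ when $c$ is written in the basis of Lemma \ref{center}. So $\omega_j-\omega_1\in Z_0^\perp$ and $\omega_1\notin Z_0^\perp$.
\end{proof}

\section{The ring structure of $HH^*(\Lambda)$ and proof of the main theorems}

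Besides $x_0$ and $\theta$, we consider the following elements of $H^*$, for $1\leq j\leq n$:
\begin{itemize}
\item $x_j=\omega_j\in H_0^0$ and $w_j=\omega_jg\in H_1^0$;
\item the Euler derivation $y\in H_0^1$, given by $y(\lambda)=|\lambda|\lambda$;
\item the derivation $\partial\in H_1^1$ which takes $\epsilon$ to $e_1g$ and the other arrows to zero (it respects the relations, as $\epsilon g+g\epsilon=0$);
\item the class $z_j\in H_0^2$ with $\langle z_j\rangle\in e_j+J^S$.
\end{itemize}
The remaining generators of $HH^*(\Lambda)$ are defined by
$$t_j=w_j\theta\in H_0^3,\qquad\gamma=\partial\theta\in H_0^4,\qquad h=\theta^2\in H_0^6 .$$
As $\langle\theta\rangle\in g+Wg$, we have $\langle t_j\rangle=\omega_j$. By Theorem \ref{dimension}, the $z_j$ form a basis of $HH^2(\Lambda)$ and the $t_j$ form a basis of $HH^3(\Lambda)$. We also put
\begin{equation}\label{C}
C_{jk}=(-1)^{j+k+1}\bigl(2\min(j,k)-1\bigr)\bigl(n+1-\max(j,k)\bigr).
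\end{equation}

\begin{lema}\label{low}
The following hold in $H^*$, for $1\leq j,k\leq n$.
\begin{enumerate}[1)]
\item $x_0z_j=x_0w_j=yw_j=w_jw_k=0$, and $x_j$ annihilates $x_0$, $x_k$, $y$, $z_k$ and $\theta$.
\item $y^2=0$ and $\partial^2=z_1$.
\item $w_j\partial=\delta_{1j}x_0^{n-1}y$.
\item $z_kw_j=\delta_{jk}x_0^{n-1}y\partial$, and $x_0^{n-1}y\partial\neq0$.
\item $yz_k=\sum_jC_{jk}t_j$.
\end{enumerate}
\end{lema}

\begin{proof}
We use (\ref{cup}) and Theorem \ref{dimension} throughout.

1) The elements $\langle x_0z_j\rangle$ and $\langle x_jz_k\rangle$ lie in $J^S$, and $\langle x_j\theta\rangle$ lies in $Wg$. The other products vanish as cochains, since $JW=WJ=0$.

2) We have $\langle y^2\rangle=\sum_aa\bar a=0$ and $\langle\partial^2\rangle=(e_1g)^2=e_1$.

3) Both derivations take $\epsilon$ to $\delta_{1j}\omega_1$ and the other arrows to zero.

4) We have $\langle z_kw_j\rangle=\delta_{jk}\omega_jg$ and $\langle x_0^{n-1}y\partial\rangle=x_0^{n-1}\epsilon g=\omega_1g$. The elements $\omega_jg$ and $\omega_1g$ have the same nonzero class.

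5) Since $bJb^*=0$ for $b\in B$,
$$\langle yz_k\rangle=\sum_{b\in B}(-1)^{|b|}|b|\,be_kb^*=\sum_j\Bigl(\sum_{\ell\in D_{jk}}(-1)^\ell\ell\Bigr)\omega_j .$$
The inner sum is symmetric in $j$ and $k$. For $j\leq k$, the set $D_{jk}$ consists of $n+1-k$ pairs $\{\ell,\ell+2j-1\}$ with $\ell\equiv k-j\pmod 2$. Each pair contributes $(-1)^{k-j+1}(2j-1)$, so the sum is $C_{jk}$.
\end{proof}

The rest of the argument takes place in the ring $H^*$, without cochains.

\begin{prop}\label{bases}
Let $m\geq0$. Each of the following families is a basis of the component of $HH^*(\Lambda)$ containing it:
\begin{enumerate}[1)]
\item $u,x_0u,\dots,x_0^{n-1}u$, where $u$ is one of $yh^m$, $\gamma h^m$, $y\gamma h^m$, $h^{m+1}$;
\item $z_1h^m,\dots,z_nh^m$;
\item $t_1h^m,\dots,t_nh^m$.
\end{enumerate}
In particular, multiplication by $y$ is injective on $HH^4(\Lambda)$ and on $HH^6(\Lambda)$.
\end{prop}

\begin{proof}
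By Lemmas \ref{low}(4) and \ref{shift}, the element $x_0^{n-1}y\gamma h^{m+1}=(x_0^{n-1}y\partial)\theta^{2m+3}$ is nonzero. Each $u$ in 1) divides $y\gamma h^{m+1}$, so $x_0^{n-1}u\neq0$. As $x_0^n=0$, the $n$ elements in 1) are linearly independent, and they form a basis by Theorem \ref{dimension}. Assertions 2) and 3) follow from the case $m=0$ by Lemma \ref{shift}.
\end{proof}

\begin{lema}\label{degree3}
If $2n+1\neq0$ in $K$, then $\{yz_1,\dots,yz_n\}$ is a basis of $HH^3(\Lambda)$. If $2n+1=0$ in $K$, then $\{t_1,\dots,t_{n-1},yz_1\}$ is a basis and relation vi) holds.
\end{lema}

\begin{proof}
We apply Lemma \ref{low}(5). Use (\ref{C}) also for $j=0$ and $j=n+1$, so that $C_{0k}=C_{1k}$ and $C_{n+1,k}=0$. As a function of $j$, the integer $(-1)^{j+k+1}C_{jk}$ is affine of slope $2(n+1-k)$ for $j\leq k$, and affine of slope $1-2k$ for $j\geq k$. Hence
$$C_{j-1,k}+2C_{jk}+C_{j+1,k}=-(2n+1)\delta_{jk}\qquad(1\leq j,k\leq n),$$
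and the $n\times n$ matrix $(C_{jk})$ is invertible when $2n+1\neq0$.

When $2n+1=0$, we have $2(n+1-k)=1-2k$ for all $k$, and (\ref{C}) becomes $C_{jk}=\frac12(-1)^{j+k}(2j-1)(2k-1)$. This gives vi). The coefficient of $t_n$ in $yz_1$ is $C_{n1}=(-1)^n$, so $yz_1$ can replace $t_n$ in the basis.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We first check the relations. By (\ref{comm}), an element of $HH^*(\Lambda)$ may be moved past any homogeneous element of $H^*$, with the usual sign. Relations i) and ii), and the equalities $x_0t_j=yt_j=0$, thus follow from $x_0^n=0$ and parts 1) and 2) of Lemma \ref{low}. For all indices in $\{1,\dots,n\}$, the same lemma gives
\begin{align*}
t_it_j&=w_i\theta t_j=-w_it_j\theta=-w_iw_jh=0,\\
\gamma^2&=\partial\theta\gamma=\partial\gamma\theta=\partial^2h=z_1h,\\
z_kt_j&=z_kw_j\theta=\delta_{jk}x_0^{n-1}y\gamma,\\
t_j\gamma&=w_j\theta\gamma=w_j\gamma\theta=w_j\partial h=\delta_{1j}x_0^{n-1}yh .
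\end{align*}
This proves ii$'$), v), vii) and viii), whether or not $2n+1$ vanishes. From the last two lines and Lemma \ref{low}(5) we obtain
$$yz_jz_k=\sum_iC_{ik}z_jt_i=C_{jk}x_0^{n-1}y\gamma,\qquad
yz_j\gamma=\sum_iC_{ij}t_i\gamma=C_{1j}x_0^{n-1}yh .$$
Proposition \ref{bases} allows us to cancel $y$, which gives iii) and iv). Relation vi) was proved in Lemma \ref{degree3}.

Let $A$ be the graded commutative algebra presented in the relevant theorem. We now have a homomorphism $A\to HH^*(\Lambda)$. The relations rewrite any product of two of the letters $z_j,t_j,\gamma$ as a multiple of a monomial containing at most one of them. Using also i) and ii), and in the second theorem ii$'$) and vi), we see that $A$ is spanned by $x_1,\dots,x_n$ and the products of the powers $h^m$ ($m\geq0$) with the following monomials:
\begin{itemize}
\item $x_0^s$, $x_0^sy$, $x_0^s\gamma$ and $x_0^sy\gamma$, for $0\leq s<n$;
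\item $z_1,\dots,z_n$;
\item $yz_1,\dots,yz_n$ for Theorem \ref{main1}, or $t_1,\dots,t_{n-1},yz_1$ for Theorem \ref{main2}.
\end{itemize}
By Lemma \ref{center}, Proposition \ref{bases} and Lemma \ref{degree3}, this spanning family is mapped to a basis of $HH^*(\Lambda)$. The homomorphism is therefore bijective.
\end{proof}

\begin{rem}
The expression of $C_{jk}$ as an alternating sum of lengths is found in \cite[Lemma 5.1]{A} by lifting $z_k$, and the device of deducing iii) and iv) by cancelling $y$ is taken from the final proof of that paper. The three-term identity in the proof of Lemma \ref{degree3} appears in \cite[Remark 5.2]{A} and, with other signs, in \cite{Eu}. The four aligned equalities above take the place of the chain maps constructed in \cite[Lemmas 5.3--5.5]{A}.
\end{rem}

\end{document}
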